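# A Vertex-Ordering Approach to Maximum Cut with Connectivity Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connected Maximum Cut and Maximum Minimal Cut ask for a cut with at least $k$ edges in which one side, or each side, is connected. Eto, Hanaka, Kobayashi, and Kobayashi proved that both problems are fixed-parameter tractable in $k$. We give a short, self-contained proof that uses neither graph minors nor tree decompositions. We order the vertices so that every prefix is a feasible cut. If no prefix is large enough, one pass along the order solves the problem. Adding Gaussian elimination gives deterministic running times $O^*(9^k)$ and $O^*(16^k)$, respectively. We also give short proofs that Connected Maximum Cut is NP-complete on planar bipartite graphs and on split graphs.

## 1 Introduction

Maximum Cut becomes harder to handle when the sides of the cut must be connected. We consider two such requirements for a connected graph $G=(V,E)$ and an integer $k$.

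- **Connected Maximum Cut** (CMC) asks for a cut $(S,V\setminus S)$ of size at least $k$ such that $G[S]$ is connected.
- **Maximum Minimal Cut** (MMC), also called Largest Bond, requires in addition that $G[V\setminus S]$ is connected.

Both problems are NP-complete on planar graphs [13, 14]. Eto, Hanaka, Kobayashi, and Kobayashi [9] studied them under several parameters. Their final algorithmic result, which we take as their main theorem, is that both problems can be solved in time $O^*(2^{O(k^2)})$. Here $O^*$ hides polynomial factors. For CMC they also obtained a randomized $O^*(9^k)$ bound and a deterministic $O^*(38.2^k)$ bound.

### 1.1 Our contribution

We prove the main theorem of [9] in the following stronger form.

**Theorem 1.** *CMC and MMC can be solved deterministically in time $O^*((4k)^k)$.*

The proof occupies Sections 4.1 and 4.2 and rests on one observation. In a search order of a connected graph, every proper prefix is a connected cut. In an $st$-numbering of a 2-connected graph, every proper prefix is a minimal cut. So either a prefix is a solution, or fewer than $k$ edges leave each prefix. In the second case we add the vertices one at a time and discard redundant partial cuts.

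Changing only the rule for discarding gives our second result, which implies all the running times in $k$ proved in [9].

**Theorem 2.** *CMC and MMC can be solved deterministically in time $O^*(9^k)$ and $O^*(16^k)$, respectively.*

| | CMC | MMC | Structure used |
|---|---|---|---|
| [9] | $9^k$ (randomized), $38.2^k$ | $2^{O(k^2)}$ | path and tree decompositions |
| [7] | $2^{O(k)}$ | $2^{O(k)}$ | tree decompositions |
| Theorem 2 | $9^k$ | $16^k$ | a vertex ordering |

Section 3, which is independent of the algorithms, replaces the two hardness proofs for CMC in [9] by shorter ones. We do not revisit the other results of that paper.

### 1.2 Related work

Saurabh and Zehavi [16] gave a doubly exponential algorithm for a generalization of CMC. The $O^*(2^{O(k^2)})$ bound of [9] combines an excluded-prism theorem [1], an approximation algorithm for tree-width [3], and single-exponential dynamic programming on tree decompositions [2]. The better bounds for CMC use an algorithm that finds either a spanning tree with many leaves or a narrow path decomposition [10]. Duarte et al. [8] independently showed that MMC is fixed-parameter tractable. The joint journal version [7] reaches $O^*(2^{O(k)})$ for both problems, again through tree-width.

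The closest work is that of Briański, Joret, and Seweryn [4]. They observed that the fundamental cuts of a depth-first search tree are minimal, and deduced that tree-width is at most the size of a largest minimal cut. Together with the tree-width algorithms of [9], this is the simplest previous route to the theorem that we know. With randomization it gives $O^*(3^k)$ and $O^*(4^k)$, so we claim no record in running time. That route still needs a tree decomposition, its conversion to a nice one, and recurrences for each type of node, including one that joins two tables of partitions. Our algorithm has a single type of step and never combines two tables.

The individual tools are known, and we prove the versions we use. The $st$-numbering is due to Lempel, Even, and Cederbaum [15]. Recording a partition of the boundary along an ordering is the frontier method; see Sekine, Imai, and Tani [17]. Section 4.3 specializes the parity argument of Cygan et al. [5] and the rank-based approach of Bodlaender et al. [2]. The use of pendant vertices in Section 3 follows [9, 14].

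## 2 Preliminaries

Graphs are finite and simple, $n=|V|$, and $k\ge1$. We identify a cut $(S,V\setminus S)$ with $S$. The set of edges with exactly one endpoint in $S$ is $\delta(S)$, and the *size* of the cut is $|\delta(S)|$. Both problems can be solved on each component separately, so we assume that $G$ is connected and $n\ge 2$. A cut $S$ is *connected* if $G[S]$ is connected. It is *minimal* if $G[S]$ and $G[V\setminus S]$ are both nonempty and connected; this is equivalent to inclusion-wise minimality of the nonempty set $\delta(S)$ [6].

For MMC we may also assume that $G$ has no cut vertex. Suppose that $G$ is the union of two connected graphs $G_1,G_2$ sharing only a vertex $c$. The side of a minimal cut that avoids $c$ lies in some $G_j-c$. A subset of $V(G_j)\setminus\{c\}$ is a minimal cut of $G$ exactly when it is one of $G_j$, and its size is the same in both. Hence the blocks of $G$ can be treated separately.

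For a statement $p$, let $[p]$ be $1$ if $p$ holds and $0$ otherwise.

## 3 Computational Complexity on Graph Classes

CMC is clearly in NP. Both reductions use the following fact: adding to $S$ a vertex $x\notin S$ that has $j$ neighbors in $S$ changes the size of the cut by $\deg(x)-2j$.

### 3.1 Planar bipartite graphs

**Theorem 3.** *CMC is NP-complete on planar bipartite graphs.*

*Proof.* Given a connected planar graph $G=(V,E)$ and an integer $\ell$, it is NP-complete to decide whether $G$ has a vertex cover $C$ with $|C|\le\ell$ and $G[C]$ connected [11]. Assume $m=|E|\ge2$, and let $d(v)$ be the degree of $v$ in $G$. Subdivide every edge once to obtain a graph $I$ on $V\cup E$. Attach two pendant vertices to each $e\in E$ and $d(v)-1$ pendant vertices to each $v\in V$. The resulting graph is planar and bipartite.

For $C\subseteq V$, the cut $C\cup E$ is connected if and only if $C$ is a connected vertex cover of $G$. Its size is
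$$2m+\sum_{v\in C}(d(v)-1)+\sum_{v\in V\setminus C}d(v)=4m-|C|.$$
It therefore suffices to show that some maximum connected cut has this form.

Let $S$ be inclusion-wise maximal among the maximum connected cuts. Its size exceeds $1$, so it contains none of the attached pendant vertices: removing one would increase the size. By the choice of $S$, every $x\notin S$ with $j\ge1$ neighbors in $S$ satisfies $\deg(x)<2j$. This is impossible for $x\in E$, where $\deg(x)=4$ and $j\le2$. For $x\in V$, where $\deg(x)=2d(x)-1$, it forces all $d(x)$ neighbors of $x$ in $I$ to lie in $S$. Thus no edge of $I$ leaves the set formed by $S$ and its neighbors in $V$. Since $I$ is connected, $E\subseteq S$. ∎

### 3.2 Split graphs

**Theorem 4.** *CMC is NP-complete on split graphs.*

*Proof.* Let $\mathcal F$ be a family of 3-element subsets of a $3q$-element set $X$, with each element in exactly three sets, so that $|\mathcal F|=3q$. It is NP-complete to decide whether some subfamily partitions $X$ [12]. Form a clique $K=\mathcal F\cup D$, where $D$ consists of $3q+3$ new vertices. Add $X$ as an independent set, joining each element to the sets containing it, and attach three pendant vertices to each vertex of $D$. This is a split graph in which every vertex of $K$ has three neighbors outside $K$. Let $k=(3q+3)^2+3q$.

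A connected cut avoiding $K$ has size at most $3$. Let $S$ be any other connected cut, and put $p=|S\cap K|$. The cut $S\cap K$ has size
$$p(6q+3-p)+3p=p(6q+6-p)\le(3q+3)^2.$$
The vertices of $S\setminus K$ are pairwise nonadjacent, and each has a neighbor in $S\cap K$. Adding such a vertex gains $1$ if it belongs to $X$ and has exactly one neighbor in $S\cap K$. Otherwise it decreases the size. So $|\delta(S)|\ge k$ implies that $S\cap\mathcal F$ partitions $X$.

Conversely, take $q$ sets that partition $X$, any $2q+3$ vertices of $D$, and all of $X$. They form a connected cut of size $k$. ∎

## 4 Parameterization by the Solution Size

### 4.1 The ordering

For an ordering $v_1,\dots,v_n$ of $V$, write $V_i=\{v_1,\dots,v_i\}$.

**Lemma 5.** *In polynomial time, we can order the vertices of a connected graph $G$ so that $V_1,\dots,V_{n-1}$ are connected cuts. If $G$ has no cut vertex, we can make them minimal cuts.*

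*Proof.* A breadth-first order proves the first statement. For the second, choose $v_1$ arbitrarily; then $G-v_1$ is connected. Suppose that $V_i$ is a minimal cut and that $G'=G-V_i$ has at least two vertices. Let $N$ be the set of vertices of $G'$ with a neighbor in $V_i$. Fix a vertex $r$ of $G'$, and let $v_{i+1}$ be a vertex of $N$ farthest from $r$ in $G'$. Since $r$ is not a cut vertex of $G$, we have $N\ne\{r\}$, and so $v_{i+1}\ne r$.

Clearly $G[V_{i+1}]$ is connected. Every component of $G'-v_{i+1}$ meets $N$, because $v_{i+1}$ is not a cut vertex of $G$. A shortest path in $G'$ from any other vertex of $N$ to $r$ avoids $v_{i+1}$, by the choice of $v_{i+1}$. Hence every component of $G'-v_{i+1}$ contains $r$, and $V_{i+1}$ is a minimal cut. ∎

We compute the ordering that matches our problem, and answer yes if some $|\delta(V_i)|\ge k$. Otherwise, let $B_i$ be the set of vertices of $V_i$ with a neighbor outside $V_i$. From now on we have
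$$|B_i|\le|\delta(V_i)|<k\qquad(0\le i\le n).$$

### 4.2 An $O^*((4k)^k)$-time algorithm

**Roots.** We treat the two problems together. For CMC we guess a vertex $s$, and the *roots* of a cut $S$ are $s$ and all vertices outside $S$. For MMC we guess two vertices $s,t$, and these are the only roots. Call $S$ *rooted* if every component of $G-\delta(S)$ contains a root. A cut of positive size is connected (for CMC) or minimal (for MMC) exactly when it is rooted for some guess. So it suffices to find a maximum rooted cut for each of the $O(n^2)$ guesses.

**Partial cuts.** For $X\subseteq V_i$, let $G_i(X)$ be obtained from $G[V_i]$ by deleting the edges between $X$ and $V_i\setminus X$. Let $w_i(X)$ be the number of deleted edges. Whether a vertex is a root depends only on the vertex and its side, so $X$ determines the roots in $V_i$.

Now let $Y\subseteq V\setminus V_i$. Let $H$ be the graph on $B_i\cup(V\setminus V_i)$ formed by the edges that are neither inside $V_i$ nor in $\delta(X\cup Y)$. Every edge not inside $V_i$ has both endpoints in $V(H)$, which gives the following.

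**Observation 6.** *The graph $G-\delta(X\cup Y)$ is the union of $G_i(X)$ and $H$, whose common vertex set is $B_i$. The graph $H$, its roots, and the number $|\delta(X\cup Y)|-w_i(X)$ depend only on $X\cap B_i$ and $Y$.*

**The algorithm.** Start with $\mathcal F_0=\{\emptyset\}$. For $i=1,\dots,n$, form
$$\mathcal A_i=\mathcal F_{i-1}\cup\{X\cup\{v_i\}:X\in\mathcal F_{i-1}\},$$
and keep a subfamily $\mathcal F_i\subseteq\mathcal A_i$ with the following property.

> (∗) If $X\in\mathcal A_i$, $Y\subseteq V\setminus V_i$, and $X\cup Y$ is rooted, then some $X'\in\mathcal F_i$ has $X'\cap B_i=X\cap B_i$, $w_i(X')\ge w_i(X)$, and $X'\cup Y$ rooted.

By Observation 6, the cut $X'\cup Y$ is at least as large as $X\cup Y$. By induction, for every $i$ some maximum rooted cut $S$ satisfies $S\cap V_i\in\mathcal F_i$. We therefore find a maximum rooted cut by inspecting $\mathcal F_n$. It remains to choose small families satisfying (∗).

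*Proof of Theorem 1.* The *signature* of $X\subseteq V_i$ consists of:

1. the set $X\cap B_i$;
2. the partition of $B_i$ given by the components of $G_i(X)$, with a part *marked* if its component contains a root;
3. one bit, which is $1$ if $G_i(X)$ has a rootless component disjoint from $B_i$.

The signature and $Y$ determine whether $X\cup Y$ is rooted. If the bit is $1$, it is not rooted. Otherwise, take $H$ and identify each part of the partition to a single vertex. By Observation 6, $X\cup Y$ is rooted exactly when every component of the resulting graph contains a root or a marked part.

Thus (∗) holds if we keep, for each signature occurring in $\mathcal A_i$, one set of largest $w_i$. There are at most $2^k\cdot k^k\cdot2^k\cdot2$ signatures, and the signature of a set is computable in polynomial time. The theorem follows. ∎

### 4.3 Discarding by linear dependence

*Proof of Theorem 2.* We run the same algorithm with a different choice of $\mathcal F_i$. In a graph with roots, call a vertex set *free* if it contains no root and no edge leaves it. The free sets are the unions of rootless components, so their number is a power of two. This number is odd exactly when every component contains a root.

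Fix $P\subseteq B_i$, and consider the sets $X\subseteq V_i$ with $X\cap B_i=P$. Put $U=P$ for CMC and $U=B_i$ for MMC, so that all vertices of $B_i\setminus U$ are roots. For $R\subseteq U$, define the following numbers modulo $2$:

- $a_X(R)$ counts the free sets of $G_i(X)$ that meet $B_i$ in exactly $R$;
- $b_Y(R)$ counts the free sets of $H$ that meet $B_i$ in exactly $R$.

For fixed $P$, the vector $b_Y$ does not depend on $X$. The vector $a_X$ is read off from the signature: $a_X(R)=1$ exactly when $R$ is a union of unmarked parts and the bit is $0$.

A set is free in $G-\delta(X\cup Y)$ exactly when its restrictions to $G_i(X)$ and $H$ are both free. Counting these sets by their intersection with $B_i$ gives
$$[X\cup Y\text{ is rooted}]\equiv\sum_{R\subseteq U}a_X(R)\,b_Y(R)\pmod 2.\tag{1}$$

For each $P$, scan the sets $X\in\mathcal A_i$ with $X\cap B_i=P$ in nonincreasing order of $w_i$. Keep $X$ if $a_X$ is not in the span, over $\mathrm{GF}(2)$, of the vectors already kept for $P$. For a discarded set $X$, the vector $a_X$ is then a sum of vectors $a_{X'}$ of kept sets with $w_i(X')\ge w_i(X)$. If $X\cup Y$ is rooted, (1) shows that an odd number of the corresponding cuts $X'\cup Y$ are rooted. This proves (∗).

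For each $P$ we keep at most $2^{|U|}$ sets. With the kept vectors in echelon form, one test costs $O^*(4^{|U|})$ time. For MMC this gives $|\mathcal A_i|\le2\cdot4^k$ and total time $O^*(16^k)$.

For CMC and each $Q\subseteq B_{i-1}$, at most $2^{|Q|}$ members of $\mathcal F_{i-1}$ meet $B_{i-1}$ in $Q$. Each produces two members of $\mathcal A_i$. For both of them $|U|\le|Q|+1$, because $B_i\subseteq B_{i-1}\cup\{v_i\}$. Hence step $i$ takes time
$$O^*\Big(\sum_{Q\subseteq B_{i-1}}2^{|Q|}\,4^{|Q|}\Big)=O^*(9^k).\qquad∎$$

## 5 Conclusion and Remark

We showed that CMC and MMC are fixed-parameter tractable in the solution size using one ordering whose prefixes are themselves feasible cuts. The algorithms extend to positive integer edge weights, since $|B_i|$ is then at most the weight of $\delta(V_i)$.

The ordering also has a structural consequence. Let $G$ be 2-connected, and let $c$ be the size of its largest minimal cut. Lemma 5 shows that $G$ has cutwidth at most $c$. The bags $B_{i-1}\cup\{v_i\}$ then form a path decomposition of width at most $c$. This improves the path-width bound $3c-2$ of [4].

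## References

1. E. Birmelé, J. A. Bondy, and B. A. Reed. Brambles, prisms and grids. In *Graph Theory in Paris*, 37–44. Birkhäuser, 2007.
2. H. L. Bodlaender, M. Cygan, S. Kratsch, and J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Information and Computation*, 243:86–111, 2015.
3. H. L. Bodlaender, P. G. Drange, M. S. Dregi, F. V. Fomin, D. Lokshtanov, and M. Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. *SIAM Journal on Computing*, 45(2):317–378, 2016.
4. M. Briański, G. Joret, and M. T. Seweryn. Pathwidth vs cocircumference. arXiv:2306.03621, 2023.
5. M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij, and J. O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. In *FOCS 2011*, 150–159.
6. R. Diestel. *Graph Theory*, 4th edition. Springer, 2012.
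7. G. L. Duarte, H. Eto, T. Hanaka, Y. Kobayashi, Y. Kobayashi, D. Lokshtanov, L. L. C. Pedrosa, R. C. S. Schouery, and U. S. Souza. Computing the largest bond and the maximum connected cut of a graph. *Algorithmica*, 83, 2021. arXiv:2007.04513.
8. G. L. Duarte, D. Lokshtanov, L. L. C. Pedrosa, R. C. S. Schouery, and U. S. Souza. Computing the largest bond of a graph. In *IPEC 2019*. arXiv:1910.01071.
9. H. Eto, T. Hanaka, Y. Kobayashi, and Y. Kobayashi. Parameterized algorithms for maximum cut with connectivity constraints. In *IPEC 2019*, 13:1–13:15. arXiv:1908.03389.
10. M. R. Fellows, D. Lokshtanov, N. Misra, M. Mnich, F. Rosamond, and S. Saurabh. The complexity ecology of parameters: An illustration using bounded max leaf number. *Theory of Computing Systems*, 45(4):822–848, 2009.
11. M. R. Garey and D. S. Johnson. The rectilinear Steiner tree problem is NP-complete. *SIAM Journal on Applied Mathematics*, 32(4):826–834, 1977.
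12. T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoretical Computer Science*, 38:293–306, 1985.
13. D. J. Haglin and S. M. Venkatesan. Approximation and intractability results for the maximum cut problem and its variants. *IEEE Transactions on Computers*, 40(1):110–113, 1991.
14. M. T. Hajiaghayi, G. Kortsarz, R. MacDavid, M. Purohit, and K. Sarpatwar. Approximation algorithms for connected maximum cut and related problems. In *ESA 2015*, 693–704.
15. A. Lempel, S. Even, and I. Cederbaum. An algorithm for planarity testing of graphs. In *Theory of Graphs*, 215–232. Gordon and Breach, 1967.
16. S. Saurabh and M. Zehavi. Parameterized complexity of multi-node hubs. In *IPEC 2018*, 8:1–8:14.
17. K. Sekine, H. Imai, and S. Tani. Computing the Tutte polynomial of a graph of moderate size. In *ISAAC 1995*, 224–233.
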